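\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\Large\bfseries}{\S\thesection}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{teo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\N}{\mathrm{N}}

\begin{document}

\title{The isometry class of the integral trace.}
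\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the integral trace forms of all number fields that are not totally real, with no restriction on the degree, the Galois group or the ramification. Additionally we show that the integral trace is not a complete invariant of totally real $S_n$-fields for $4\le n\le 10$ and $n=12$: in each of these degrees there are infinitely many pairs of non-isomorphic such fields with isometric integral traces, and infinitely many such fields with one and the same shape. Over a suitable totally real base field both statements hold for every $n\ge 3$.
\end{abstract}

\section*{Introduction}

Let $K$ be a number field with maximal order $O_K$ and different $\dd_K$. Its integral trace form $q_K$ is the quadratic form $x\mapsto \tr_{K/\Q}(x^2)$ on $O_K$. The basic problem about this refinement of the discriminant is to decide when $q_K\cong q_L$. Mantilla-Soler \cite{M1} proved that in degree at least $3$ the genus of $q_K$ is a single spinor genus, so the problem is local when $K$ is not totally real. Using the work of Erez, Morales and Perlis \cite{EMP}, he solved the local problem for tame fields and for cubic fields \cite{M2}. Cyclic fields are treated in \cite{CP}, \cite{BM} and, with arbitrary ramification, by Zhang \cite{Zh}. Our first theorem covers every field with a complex place.

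For a prime $p$ and an integer $m\ge0$, consider the completions of $K$ above $p$ whose different is not divisible by $p^m$. Let $W_{p,m}(K)$ be the product of the Weil indices of the $\Q_p$-forms $\tr(x^2)/2p^m$ on these completions. It is an eighth root of unity. When $p=2$ we replace it by $0$ for certain $m$, which are read off from the valuations of the coefficients of Eisenstein polynomials (see Definition \ref{invariants}).

\begin{teo}[cf. Theorem \ref{principal}]
Let $K$ and $L$ be number fields, with $K$ not totally real. Then $q_K\cong q_L$ if and only if the fields have the same signature, the abelian groups $O_K/\dd_K$ and $O_L/\dd_L$ are isomorphic, and $W_{p,m}(K)=W_{p,m}(L)$ for all $m$ and all $p$ dividing twice the discriminant.
\end{teo}

For totally real fields the form is definite and carries much more information. Mantilla-Soler and Rivera \cite{MR1} showed that it is a complete invariant for totally real fields with square free different, and for totally real $S_n$-fields subject to a bound on their ramification. In \cite{MR2} they proved a similar result, for fundamental discriminants, about the {\it shape}, that is, the similarity class of the projection of $O_K$ to the trace zero space (see \cite{BH}). One would like to know whether the hypotheses on ramification can be removed for $S_n$-fields. For $n=3$ they cannot; see \cite{MR1} for the trace and \cite{BS} for the shape. For $n\ge4$ we know of no earlier counterexample to either statement. Our second theorem provides infinitely many.

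\begin{teo}[cf. Theorem \ref{real}]
Let $n\ge3$. There is a totally real number field $k$, which can be taken to be $\Q$ if $n\le10$ or $n=12$, with the following properties.
\begin{enumerate}
\item There are infinitely many pairs of non-isomorphic totally real $S_n$-extensions of $k$ whose integral trace forms are isometric over $O_k$.
\item There are infinitely many totally real $S_n$-extensions of $k$ with the same shape.
\end{enumerate}
\end{teo}

The construction uses an elliptic curve over $k$ with a rational point of order $n$, so the list of degrees over $\Q$ is the one in Mazur's theorem \cite{Maz}. We do not settle the remaining degrees over $\Q$.

\section{Definitions, notations and basic facts}

\subsection{Notation}

\begin{itemize}
\item $D_K$ is the discriminant of $K$. We write $v_p$ and $v_\p$ for normalized valuations, and $\N$ for the absolute norm.
\item An {\it $S_n$-extension} is a field extension of degree $n$ whose Galois closure has group $S_n$. The integral trace and the shape of an extension $K/k$ are defined as above, using $\tr_{K/k}$ and $O_k$-lattices.
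\item Quadratic spaces are non-degenerate. They carry a symmetric bilinear form $B$, and $q(x)=B(x,x)$.
\item An integral $\Z_p$-lattice has a Jordan decomposition $\bigoplus_{j\ge0}p^j\otimes U_j$, where $U_j$ is unimodular and $p^j\otimes U_j$ is $U_j$ with its form multiplied by $p^j$. A unimodular lattice is {\it odd} if $p=2$ and $q$ takes a unit value on it. In all other cases, including the zero lattice, it is {\it even}.
\item $\psi$ is the character $x\mapsto e^{2\pi i\{x\}_p}$ of $\Q_p/\Z_p$. For odd $p$ we put $\epsilon_p=1$ or $i$ according as $p\equiv1$ or $3 \bmod 4$.
\end{itemize}

\subsection{Equivalences between integral quadratic forms}

The passage from local to global isometry is provided by the following result.

\begin{theorem}[Mantilla-Soler, Eichler]\label{spinor}
If $[K:\Q]\ge3$, the genus of $q_K$ contains only one spinor genus. If in addition $K$ is not totally real, it contains only one class.
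\end{theorem}

\begin{proof}
The first statement is the main theorem of \cite{M1}. The second follows from it by \cite{Ei}, because $q_K$ is then indefinite.
\end{proof}

We compare local lattices by their Gauss sums. For a lattice $M$ in a quadratic space $V$ over $\Q_p$, and $m\in\Z$, put
\[G_m(M)=\int_M\psi\!\left(\frac{q(x)}{2p^m}\right)dx,\qquad M^{(m)}=\{x\in V: B(x,M)\subseteq p^m\Z_p\},\]
where $M$ has measure $1$. By Weil \cite{We} there is an eighth root of unity $\gamma_m(V)$, the {\it Weil index} of $q/2p^m$, such that
\begin{equation}\label{weil}
G_m(M)=\gamma_m(V)\,[M:M^{(m)}]^{-1/2}\quad\text{if } M^{(m)}\subseteq M\text{ and }q(M^{(m)})\subseteq2p^m\Z_p .
\end{equation}
Both $G_m$ and $\gamma_m$ are multiplicative in orthogonal sums. For $M=p^j\otimes U$, with $U$ unimodular of rank $r$, we have
\begin{equation}\label{modular}
G_m(M)=\begin{cases}
\gamma_m(V)\,p^{-r(m-j)/2}&\text{if $j<m$},\\
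\gamma_m(V)=1&\text{if $j=m$ and $U$ is even},\\
0&\text{if $j=m$ and $U$ is odd},\\
1&\text{if $j>m$}.
\end{cases}
\end{equation}
The first two cases follow from (\ref{weil}). In the third the integrand is a non-trivial character, and in the last it is identically $1$.

\begin{proposition}\label{gauss}
Two integral $\Z_p$-lattices $\Lambda,\Lambda'$ are isometric if and only if their Jordan components have the same ranks and $G_m(\Lambda)=G_m(\Lambda')$ for all $m\ge0$.
\end{proposition}

\begin{proof}
The conditions are clearly necessary. For odd $p$ and $U_m$ of rank $r$ we have
\[G_{m+1}(p^m\otimes U_m)=\left(\frac{\epsilon_p}{\sqrt p}\right)^{r}\left(\frac{2^r\det U_m}{p}\right).\]
So, by (\ref{modular}) and induction on $m$, the Gauss sums determine the square class of each $\det U_m$, and hence the lattice.

For $p=2$ we use the theorem of Kawauchi and Kojima \cite{KK}: a non-degenerate symmetric pairing $\lambda$ on a finite abelian $2$-group $A$ is determined by the group $A$ and the sums $\sum_{x\in A}e^{2\pi i\,2^{j-1}\lambda(x,x)}$, $j\ge1$. Take $s$ large, $A=\Lambda/\Lambda^{(s)}$ and $\lambda=2^{-s}B$, and do the same for $\Lambda'$. The $j$-th sum is $|A|\,G_{s-j}(\Lambda)$, and $G_m=1$ for $m<0$. Hence the two pairings are isomorphic. Since $\Lambda'^{(s)}\subseteq 2\Lambda'$, an isomorphism sends a basis of $\Lambda$ to classes that lift to a basis of $\Lambda'$. The two Gram matrices are congruent modulo $2^s$. For large $s$ this implies $\Lambda\cong\Lambda'$, by Hensel's lemma \cite[Chapter 8, \S5]{Ca}.
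\end{proof}

\subsection{Outline of the proofs}

The trace lattice of a local field has at most two Jordan components, and they are adjacent, however wild the field is. It follows that the argument of each of its non-zero Gauss sums is either trivial or an invariant of the {\it rational} trace form. It remains to decide which sums vanish. This only concerns $p=2$, where it amounts to deciding whether two explicit elements are squares modulo $2$.

For the second theorem we use fields $K_t=k[x]/(R(x)-t)$. The residue theorem moves the trace zero form of $K_t$ to the algebra $k[x]/(R')$, which does not depend on $t$. This gives a rational isometry $K_t\to K_{t'}$ whenever $(t'-R)/(t-R)$ is a square in that algebra. If $R$ has only three critical values, this condition holds along a rational curve of pairs $(t,t')$ on which $t$ and $t'$ have the same poles. The isometry then respects the maximal orders at all good primes, provided the common denominator is square free. The curve meets the diagonal $t=t'$ at a point where the isometry is the identity, so the finitely many bad primes are handled by continuity.

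\section{Fields with a complex place}

\subsection{Local integral trace at an arbitrary prime}

Let $E/\Q_p$ be a finite extension with ring of integers $O$, residue field $\F$, ramification index $e$ and residue degree $f$. Let $\pi$ be a uniformizer, and let $g=\sum_{i=0}^ec_iX^i$ be its minimal polynomial over the maximal unramified subfield $E_0$. The different is generated by $g'(\pi)$, so its exponent is
\[d=\min_{1\le i\le e}\big(e\,v_p(ic_i)+i-1\big).\]
We write $d=ae+b$ with $0\le b<e$. For $p=2$ we also put
\[d'=\min_{2\le i\le e,\ i\text{ even}}\big(e\,v_2(ic_i)+i-1\big),\]
with $\min\emptyset=\infty$. We will use Euler's formula \cite[III, \S6]{Se1}: for $z\in E$,
\begin{equation}\label{euler}
\tr_{E/E_0}\big(z/g'(\pi)\big)=\text{the coefficient of $\pi^{e-1}$ in $z$,}
\end{equation}
where $z$ is written in the basis $1,\pi,\dots,\pi^{e-1}$.

\begin{theorem}\label{local}
The trace lattice $O$ is isometric to $(p^a\otimes U)\oplus(p^{a+1}\otimes U')$, where $U$ and $U'$ are unimodular of ranks $(e-b)f$ and $bf$. If $p=2$, then
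\begin{enumerate}
\item $U$ is odd if and only if $a=0$ or $d'<(a+1)e$;
\item $U'$ is odd if and only if $d'<d+b$.
\end{enumerate}
\end{theorem}

\begin{proof}
The dual of $O$ is $\pi^{-d}O$, and
\[\pi^{-d}O/O\cong(\Z/p^a)^{(e-b)f}\oplus(\Z/p^{a+1})^{bf}.\]
This gives the first statement. Now let $p=2$. Then $U$ is even if and only if $2^{-a}\tr(x^2)$ takes even values on $O$, and $U'$ is even if and only if $2^{a+1}\tr(x^2)$ takes even values on $\pi^{-d}O$. Both functions are additive modulo $2$.

Suppose that $e$ is odd. Then $a=0$, $d=b=e-1$ and $d'>2e$, so we must show that $U$ is odd and $U'$ is even. The trace maps $O$ onto $\Z_2$ and $\tr(x^2)\equiv\tr(x)^2\bmod 2$, so $U$ is odd. Choose a uniformizer $\varpi$ with $\varpi^e\in E_0$. For $\omega\in O_{E_0}$, the trace of $(\omega\varpi^{-j})^2$ is integral for $j=0$ and zero for $0<j<e$. So $U'$ is even.

Suppose from now on that $e$ is even, so that $a\ge1$. We have $O/2O=\F[\pi]/(\pi^e)$, and the squares in this ring are the elements with no terms of odd degree. Since $e-1$ is odd, (\ref{euler}) shows that, for $h\in O$, the form $\tr_{E/\Q_2}(hx^2/g'(\pi))$ takes even values on $O$ if and only if $h$ is a square modulo $2$. Define units $u,\eta$ by $g'(\pi)=2^a\pi^bu$ and $2=\pi^e\eta$. Then
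\begin{align*}
U\text{ is even}&\iff h_1:=g'(\pi)/2^a=\pi^bu\text{ is a square modulo }2,\\
U'\text{ is even}&\iff h_2:=2^{a+1}/g'(\pi)=\pi^{e-b}\eta/u\text{ is a square modulo }2.
\end{align*}
We have $h_1=\sum_i(ic_i/2^a)\pi^{i-1}$, with integral coefficients. It is a square modulo $2$ if and only if $v_2(ic_i)>a$ for all even $i$, that is, $d'\ge(a+1)e$. This proves the first criterion. For the second we distinguish three cases.
\begin{itemize}
\item If $b=0$, then $U'=0$ and $d'\ge d+b$.
\item If $b$ is odd, then $d'=d<d+b$. The valuation of $h_2$ is odd and less than $e$, so $U'$ is odd.
\item Let $b$ be even and positive. Then $U'$ is even if and only if $\eta/u$ is a square in $O/\pi^bO$. The squares in this ring form a subring containing $\F$. We have $\eta^{-1}=-\sum_{i<e}(c_i/2)\pi^i$. For odd $i$ the inequality $e\,v_2(c_i)+i-1\ge d\ge e+b$ shows that the $i$-th term vanishes modulo $\pi^b$. Hence $\eta$ is a square modulo $\pi^b$. Next,
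\[u=\sum_{i=1}^e(ic_i/2^a)\pi^{i-1-b}.\]
A non-zero term with $i$ odd is the product of a unit of $O_{E_0}$, a power of $\eta$ and a non-negative even power of $\pi$. So it is a square modulo $\pi^b$. The sum of the terms with $i$ even has odd valuation $d'-d$. Therefore $u$ is a square modulo $\pi^b$ if and only if $d'-d\ge b$.\qedhere
\end{itemize}
\end{proof}

\begin{example}
The polynomials $X^8+2X^7+2$ and $X^8+2X^7+2X^2+2$ define totally ramified extensions of $\Q_2$ with $d=14$ and $b=6$. They have $d'=31$ and $d'=17$, so $U'$ is even for the first and odd for the second. Thus $e$, $f$ and $d$ do not determine the parities. The extra datum is a form of the index of inseparability $i_1$ of Fried and Heiermann \cite{He}.
\end{example}

Write $\gamma_m(E)$ for the Weil index attached to the space $(E,\tr_{E/\Q_p}(x^2))$. It depends only on the rational trace form, whose relation to local root numbers is explained in \cite{De} and \cite{Se2}. For $p=2$ it can be computed from any diagonalization over $\Q_2$, since $\gamma_m(\langle 2^ju\rangle)=e^{2\pi iu/8}\left(\frac2u\right)^{m-j}$ for a unit $u$. For odd $p$ it is given by two coefficients of $g$.

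\begin{proposition}\label{oddformula}
Let $p$ be odd, let $\chi$ be the quadratic character of $\F^*$, and consider the units $\alpha=-c_0/p$ and $\beta=(b+1)c_{b+1}/p^a$. Then
\[\gamma_m(E)=\begin{cases}1&\text{if $me-d$ is even},\\ (-1)^{f-1}\epsilon_p^{\,f}\,\chi(2\beta\alpha^{m-a-1})&\text{otherwise}.\end{cases}\]
\end{proposition}

\begin{proof}
Apply (\ref{weil}) to $M=\pi^jO$ with $j=\lfloor(me-d)/2\rfloor$. If $me-d$ is even, then $M^{(m)}=M$ and the integrand is $1$. Otherwise $M^{(m)}=\pi M$. Since $\pi^e/p\equiv\alpha$ and $g'(\pi)/p^a\pi^b\equiv\beta$ modulo $\pi$, the unit $\pi^{2j+1}g'(\pi)/2p^m$ is congruent to $\beta\alpha^{m-a}/2$. By (\ref{euler}), $\tr_{E/E_0}(1/\pi g'(\pi))=-1/c_0$. Hence, for $y\in O_{E_0}$,
\[\tr_{E/\Q_p}\big((\pi^jy)^2/2p^m\big)\equiv\tr_{E_0/\Q_p}\big(\beta\alpha^{m-a-1}y^2/2p\big)\bmod\Z_p.\]
The result follows from the evaluation of the quadratic Gauss sum over $\F$.
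\end{proof}

\subsection{The classification}

For a prime $\PP$ of $K$ we denote by $e_\PP,f_\PP,d_\PP,a_\PP,b_\PP,d'_\PP$ the above quantities for the completion $K_\PP$.

\begin{definition}\label{invariants}
An integer $m\ge0$ is an {\em odd level} of $K$ if some $\PP\mid2$ satisfies one of the following:
\begin{enumerate}
\item $m=a_\PP$, and either $m=0$ or $d'_\PP<(m+1)e_\PP$;
\item $m=a_\PP+1$ and $d'_\PP<d_\PP+b_\PP$.
\end{enumerate}
We put $W_{2,m}(K)=0$ if $m$ is an odd level. For all other pairs $(p,m)$ we put
\[W_{p,m}(K)=\prod_{\PP\mid p,\ d_\PP<me_\PP}\gamma_m(K_\PP).\]
\end{definition}

For $m\ge 2+\max_{\PP\mid p} a_\PP$ the value $W_{p,m}(K)$ depends only on the parity of $m$. So the next theorem involves finitely many comparisons.

\begin{theorem}\label{principal}
Let $K$ and $L$ be number fields. The forms $q_K$ and $q_L$ lie in the same genus if and only if
\begin{enumerate}
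\item $K$ and $L$ have the same signature,
\item $O_K/\dd_K\cong O_L/\dd_L$ as abelian groups, and
\item $W_{p,m}(K)=W_{p,m}(L)$ for all $p\mid 2D_K$ and all $m\ge0$.
\end{enumerate}
If $K$ is not totally real, these conditions are equivalent to $q_K\cong q_L$.
\end{theorem}

\begin{proof}
The first condition says that the forms are isometric over $\R$. Given this, and since $\dd_K^{-1}/O_K\cong O_K/\dd_K$, the second says that their Jordan components have the same ranks at every prime. Assume both. Then $D_K=D_L$, so the forms are isometric over $\Z_p$ for $p\nmid2D_K$.

For any $p$, the lattice $\Lambda=O_K\otimes\Z_p$ is the orthogonal sum of the lattices $O_{K_\PP}$ with $\PP\mid p$. By Theorem \ref{local} and (\ref{modular}), $G_m(\Lambda)$ vanishes exactly when $p=2$ and $m$ is an odd level. Suppose that it does not vanish, so that all components of scale $p^m$ are even.

If $a_\PP\ge m$, then $G_m(O_{K_\PP})=1$. If $a_\PP<m$, that is $d_\PP<me_\PP$, then both Jordan components of $O_{K_\PP}$ fall under the first two cases of (\ref{modular}). So $G_m(O_{K_\PP})$ is a positive multiple of $\gamma_m(K_\PP)$. Writing $r_j$ for the Jordan ranks of $\Lambda$, we obtain in all cases
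\[G_m(\Lambda)=W_{p,m}(K)\prod_{j<m}p^{-r_j(m-j)/2}.\]
The statement about the genus now follows from Proposition \ref{gauss}. The last statement follows from Theorem \ref{spinor} in degree at least $3$. In degree $2$ it holds because $D_K$ determines $K$.
\end{proof}

\begin{corollary}
Let $K$ and $L$ be Galois over $\Q$, with $K$ not totally real. Then $q_K\cong q_L$ if and only if the fields have the same discriminant, isometric rational trace forms, and the same odd levels. The last condition can be omitted if $2$ is at worst tamely ramified in $K$.
\end{corollary}

\begin{proof}
The conditions are necessary. Conversely, in a Galois field of degree $n$ we have $a_\PP=a:=\lfloor v_p(D_K)/n\rfloor$ for all $\PP\mid p$. The Jordan ranks are therefore determined by $n$ and $D_K$. Away from the odd levels, $W_{p,m}(K)$ is $1$ for $m\le a$ and is $\gamma_m(K\otimes\Q_p)$ for $m>a$. So Theorem \ref{principal} applies. If $2$ is at worst tame in $K$, then $a=0$ at $p=2$ for both fields, and the only odd level of either is $0$.
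\end{proof}

\section{Totally real fields}

We first locate the reason why an isometry of definite integral traces may fail to come from an isomorphism. For $x\in K\otimes\Q_p$ let $\|x\|_p$ be the largest $p$-adic absolute value of a conjugate of $x$. The following proposition extends the theorem of \cite{MR1} on square free differents. The matrix used in the proof is their matrix of Casimir elements.

\begin{proposition}\label{rigid}
Let $K,L$ be tame totally real number fields and let $\phi:O_K\to O_L$ be an isometry of integral traces. Suppose that $\phi$ preserves $\|\cdot\|_p$ for each $p$ at which $K$ or $L$ has a ramification index larger than $2$. Then $\phi$ or $-\phi$ is a ring isomorphism.
\end{proposition}

\begin{proof}
At any other $p$ the non-zero values of $\|\cdot\|_p$ lie in $p^{\frac12\Z}$. The balls of radius $1$ and $p^{-1/2}$ are the maximal order and $p$ times its dual. So $\phi$ preserves $\|\cdot\|_p$ for all $p$.

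For embeddings $\sigma$ of $K$ and $\tau$ of $L$ into $\overline\Q$, define $c_{\sigma\tau}$ by $\tau\phi=\sum_\sigma c_{\sigma\tau}\sigma$. These numbers form a real orthogonal matrix, and they are permuted by ${\rm Gal}(\overline\Q/\Q)$. Under any embedding $\overline\Q\to\overline\Q_p$ we have $c_{\sigma\tau}=\sum_i\sigma(x_i^*)\tau(\phi x_i)$ for dual bases $x_i,x_i^*$ of $K\otimes\Q_p$.

In a tame completion $E$ take a uniformizer with $\pi^e\in E_0$ and a basis $\omega_l$ of $O_{E_0}$. The basis $\omega_l\pi^j$, $0\le j<e$, has dual basis $\omega_l^*\pi^{-j}/e$. Thus we can arrange that $\|x_i\|_p\|x_i^*\|_p\le1$, and so $c_{\sigma\tau}$ is an algebraic integer. All its conjugates lie in $[-1,1]$, so it is $0$ or $\pm1$. Hence $\tau\phi=\pm\sigma$ for some $\sigma$.
\end{proof}

The next theorem shows that the integral trace alone does not suffice, even for $S_n$-extensions. The fields in it have large totally ramified primes.

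\begin{theorem}\label{real}
Let $n\ge3$. There is a totally real number field $k$, equal to $\Q$ if $n\le10$ or $n=12$, such that:
\begin{enumerate}
\item there are infinitely many pairs $K,L$ of totally real $S_n$-extensions of $k$, not isomorphic over $k$, for which $(O_K,\tr_{K/k})$ and $(O_L,\tr_{L/k})$ are isometric $O_k$-lattices;
\item there are infinitely many pairwise non-isomorphic totally real $S_n$-extensions of $k$ with the same shape.
\end{enumerate}
\end{theorem}

Before proving it we need some preliminary results.

\subsection{Polynomials with three critical values}

The polynomials below are of Zolotarev type. Their relation with torsion points is classical; see for instance \cite{Pa}.

\begin{lemma}\label{zolotarev}
Let $n\ge3$. There are a totally real number field $k$, equal to $\Q$ if $n\le10$ or $n=12$, a polynomial $R\in k[x]$ of degree $n$, and $t_0,\kappa\in k$ such that:
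\begin{enumerate}
\item $R'$ is separable, $R=t_0$ at one root of $R'$, and $R^2=\kappa$ at the others;
\item at every real place of $k$ we have $0<t_0^2<\kappa$, and $R+t_0$ has $n$ distinct real roots;
\item the Galois group of $R(x)-t$ over $\overline k(t)$ is $S_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a real polynomial of degree $n$ with $n-1$ real critical points, whose successive critical values are
\begin{equation}\label{pattern}
t_0,\ -s,\ s,\ -s,\ \dots\qquad(0<t_0<s).
\end{equation}
It takes the value $-t_0$ at $n$ distinct real points, which we number from left to right. The monodromy around $t_0$, $-s$ and $s$ is then $(12)$, $(23)(45)\cdots$ and $(34)(56)\cdots$. Conjugating the first permutation alternately by the other two gives all the transpositions $(1j)$. So the monodromy group is $S_n$. For $n=3$ we can take $R=\frac34(x^3-3x)-\frac12$, $t_0=1$ and $\kappa=4$. Assume now that $n\ge4$.

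By a theorem of Davis \cite{Da}, every alternating sequence $v_1>v_2<v_3>\cdots$ of length $n-1$ is the sequence of critical values of a real polynomial of degree $n$. Let $R_0$ realize (\ref{pattern}) with $t_0=1$ and $s=2$. Then $R_0^2-4=DH^2$ with $D,H\in\R[x]$ and $D$ a monic separable quartic. The curve $C:w^2=D(x)$ has two real points $P_0,P_1$ at infinity, which are exchanged by $\iota(x,w)=(x,-w)$. The function $u=R_0+wH$ satisfies $u\cdot\iota^*u=4$, so with suitable labels its divisor is $n(P_1)-n(P_0)$.

Let $l>1$ be the order of $P_1$ on the elliptic curve $(C,P_0)$. Over $\C$ we have $u=u_1^{n/l}$ with $u_1\cdot\iota^*u_1$ constant. Hence $R_0=(u+\iota^*u)/2$ is a polynomial in $u_1+\iota^*u_1$, which is itself a polynomial of degree $l$ in $x$. Since the monodromy of $R_0$ is primitive, $l=n$. Thus $(C,P_0,P_1)$ defines a real point $z_0$ of the modular curve $Y_1(n)$.

We now reverse this construction on the universal curve, over a Zariski neighbourhood of $z_0$ defined over $\Q$. Choose a function $x$ with polar divisor $(P_0)+(P_1)$ and a function $u$ with divisor $n(P_1)-n(P_0)$. Let $\iota(P)=P_1-P$, which is the involution fixing $x$, and put
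\[R(x)=(u+\iota^*u)/2,\qquad\kappa=u\cdot\iota^*u.\]
Then $R$ is a polynomial of degree $n$ and $\kappa$ is a non-zero constant. Moreover
\[R^2-\kappa=\big((u-\iota^*u)/2\big)^2=DH^2\]
with $\deg D=4$ and $\deg H=n-2$. Differentiating shows that $H$ divides $R'$. Let $t_0$ be the value of $R$ at the root of $R'/H$.

At $z_0$ the polynomial $R$ is a real multiple of $R_0$, up to a real affine change of variable. So at all points of a neighbourhood $\mathcal U\subset Y_1(n)(\R)$ of $z_0$ its critical points are real and simple, and the last $n-2$ of them, in the order used for $R_0$, are the roots of $H$. Hence, up to the signs of $R$ and $x$, its critical values follow the pattern (\ref{pattern}) with $s=\sqrt\kappa$.

It remains to find a totally real $k$ and a point of $Y_1(n)(k)$ all of whose real images lie in $\mathcal U$. For $n\le10$ and $n=12$ the curve $Y_1(n)$ is open in $\mathbb P^1_\Q$ (see \cite{Ku}), so we may take $k=\Q$. In general such a point exists by Moret-Bailly's theorem \cite[Th\'eor\`eme 1.3]{MB}, which gives it for any non-empty open set of real points of a smooth geometrically irreducible $\Q$-variety.
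\end{proof}

We fix $k,R,t_0,\kappa$ as in the lemma. Let $J=k[x]/(R')$, which we identify with the space of polynomials of degree at most $n-2$, and let $\theta\in J$ be the class of $R$. Then $J$ is an \'etale algebra, and
\[J=k\times J_1,\qquad\theta=(t_0,\theta_1),\qquad\theta_1^2=\kappa.\]
Put $\Delta=\kappa-t_0^2=(\theta_1-t_0)(\theta_1+t_0)$. Define a rational function $T(y)$ by the first of the following formulas. The second follows by expanding.
\begin{equation}\label{conic}
T(y)-t_0=\frac{-2\Delta\,(y+t_0)}{y^2+\Delta},\qquad T(y)-\theta_1=\frac{(t_0-\theta_1)(y+t_0+\theta_1)^2}{y^2+\Delta}.
\end{equation}
The function $T$ has degree $2$, its poles $\pm\sqrt{-\Delta}$ are different from $\pm t_0$, its critical values are $\pm\sqrt\kappa$, and $T(0)=-t_0$.

\subsection{The trace lattices of the fibres}

For $t\in k$ that is not a critical value of $R$, let $K_t=k[x]/(R-t)$. Let $\dd_t^{-1}$ be the dual of its maximal order with respect to $\tr_{K_t/k}$. By Euler's formula, $g\mapsto g/R'$ is an isomorphism from $J$ onto the trace zero subspace $K_t^0$. Put
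\[Q_t(g)=\tr_{K_t/k}\big((g/R')^2\big),\qquad M_t=\{g\in J:\ g/R'\in\dd_t^{-1}\}.\]
Thus $(M_t,Q_t)$ is isometric to $\dd_t^{-1}\cap K_t^0$, which is the dual of the projection of $O_{K_t}$ to $K_t^0$.

\begin{lemma}\label{residue}
$\displaystyle Q_t(g)=\tr_{J/k}\left(\frac{g^2}{R''\cdot(t-\theta)}\right)$.
\end{lemma}

\begin{proof}
The differential $g^2dx/(R'\cdot(R-t))$ is regular at infinity. Its residues at the roots of $R-t$ add up to the left side, and those at the roots of $R'$ add up to minus the right side.
\end{proof}

Call a prime $\p$ of $k$ {\it good} if $\p\nmid2n$, the polynomial $R$ is $\p$-integral, and the leading coefficient and the discriminant of $R'$ are $\p$-adic units. A good prime is unramified in $J$. A subscript $\p$ denotes completion.

\begin{lemma}\label{good}
Let $\p$ be good.
\begin{enumerate}
\item If $v_\p(t)\ge0$, then $M_{t,\p}$ is the ideal of $O_{J,\p}$ whose valuation at each prime $\PP\mid\p$ is $\lfloor v_\PP(t-\theta)/2\rfloor$.
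\item If $v_\p(t)=-1$, then $\p$ is totally ramified in $K_t$ and $M_{t,\p}=\p^{-1}O_{J,\p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of the first statement commute with unramified base change. So we may work over a complete discrete valuation ring $A$, with uniformizer $\pi$ and valuation $v$, such that $R'$ splits over $A$ and $R-t$ splits modulo $\pi$. The inverse different is $\mathfrak f/R'$, where $\mathfrak f$ is the conductor of the order $A[x]/(R-t)$; see \cite[III, \S6]{Se1}.

Since $R'$ is separable modulo $\pi$, Hensel's lemma writes $R-t$ as a product of linear and quadratic factors that are pairwise coprime modulo $\pi$. There is one quadratic factor $(x-c)^2-\delta$ for each root $\zeta$ of $R'$ with $\nu:=v(t-R(\zeta))>0$. Write $R-t=((x-c)^2-\delta)h(x)$, where $h(\zeta)$ is a unit. Then $v((\zeta-c)^2-\delta)=\nu$. The equation $R'(\zeta)=0$ gives $v(\zeta-c)\ge\nu$, and so $v(\delta)=\nu$.

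Put $j=\lfloor\nu/2\rfloor$. The maximal order of this quadratic factor is generated by $(x-c)/\pi^j$, and the conductor is $(\pi^j,x-c)=(\pi^j,x-\zeta)$. Therefore $M_t\otimes A$ consists of the $g\in A[x]$ of degree at most $n-2$ such that
\[v(g(\zeta))\ge\lfloor v(t-R(\zeta))/2\rfloor\quad\text{for all roots $\zeta$ of $R'$.}\]
Evaluation at these roots identifies $A[x]/(R')$ with $A^{n-1}$, so this is the first statement.

If $v_\p(t)=-1$, then $x$ has valuation $-1/n$ in $K_{t,\p}$. So $\p$ is totally and tamely ramified, and $\dd_{t,\p}^{-1}$ consists of the elements of valuation greater than $-1$. The elements $x^i/R'$, $0\le i\le n-2$, have valuations $(n-1-i)/n$. These lie in $(0,1)$ and are distinct modulo $\Z$. Hence $g\in M_{t,\p}$ if and only if all coefficients of $g$ lie in $\p^{-1}$.
\end{proof}

At the remaining primes we only need continuity. We identify every $K_t$, as a vector space, with the polynomials of degree less than $n$.

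\begin{lemma}\label{bad}
Let $\p$ be any prime and let $t_*\in k$ not be a critical value of $R$. If $t$ is $\p$-adically close enough to $t_*$, then $\dd_{t,\p}^{-1}=\dd_{t_*,\p}^{-1}$ and $M_{t,\p}=M_{t_*,\p}$.
\end{lemma}

\begin{proof}
Since $R'(x)$ is invertible in $K_{t_*,\p}$, there is $x_t\in K_{t_*,\p}$ with $R(x_t)=t$ and $x_t\to x$ as $t\to t_*$. The algebra map $K_{t,\p}\to K_{t_*,\p}$, $g(x)\mapsto g(x_t)$, tends to the identity as a linear map. So for $t$ near $t_*$ it is an isomorphism and it stabilizes the lattice $\dd_{t_*,\p}^{-1}$. This gives the first equality. The second follows because the injection $J_\p\to K_{t,\p}$, $g\mapsto g/R'$, depends continuously on $t$.
\end{proof}

\subsection{Square free denominators}

The next lemma is the usual square free sieve, in the easy case of a quartic form (compare \cite{Gr}). For thin sets and Hilbert's irreducibility theorem we refer to \cite[Chapter 3]{Se3}.

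\begin{lemma}\label{sieve}
Let $F$ be a separable binary quartic form over $k$ with $F(0,1)\ne0$, and let $\Omega\subset k$ be thin. Let $S$ be a finite set of primes outside which $F$ is integral and $F(0,1)\,{\rm disc}(F)$ is a unit. Then there is a sequence of coprime pairs $(a,b)\in O_k^2$ along which
\begin{enumerate}
\item $a/b\to0$ at the real places, and $(a,b)\to(0,1)$ at the primes of $S$;
\item $a/b\notin\Omega$, and $v_\p(F(a,b))\in\{0,1\}$ for all $\p\notin S$;
\item the norm of the product of the primes $\p\notin S$ dividing $F(a,b)$ tends to infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$ and a high power $\mathfrak m$ of the product of the primes of $S$. For large $Y$ put $X=Y^{[k:\Q]}$. Consider the pairs $(a,b)\equiv(0,1)\bmod\mathfrak m$ with $|a|<\varepsilon Y$ and $Y<b<2Y$ at all real places. Their number is asymptotic to a positive multiple of $X^2$. They satisfy $|\N F(a,b)|\asymp X^4$, and $v_\p(F(a,b))=v_\p(F(0,1))$ for $\p\in S$. It is therefore enough to find, for all large $Y$, a coprime pair among them that satisfies the second condition.

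Only $o(X^2)$ pairs have $a/b\in\Omega$, by Cohen's bound for thin sets \cite[\S3.4]{Se3}. For $\p\notin S$ the form $F$ has at most four zeros in $\mathbb P^1(O_k/\p^2)$. So the proportion of residue classes with $\p^2\mid F(a,b)$ is $O(\N\p^{-2})$, and it is less than $1$. Hence the limiting proportion of pairs for which this happens at no $\p\notin S$ of norm at most $z$ is bounded below by a positive constant independent of $z$.

Now let $\N\p>z$. The number of pairs with $a,b\in\p$ is $O(X^2/\N\p^2)$. Next consider the coprime pairs reducing to a given zero of $F$ modulo $\p^2$. For two of them $ab'-a'b\in\p^2$. So either $|\N(a/b-a'/b')|\gg\N\p^2/X^2$, or the pairs differ by one of the finitely many units with all conjugates in $(1/2,2)$. Dividing $[-\varepsilon,\varepsilon]^{[k:\Q]}$ into small cubes, we see that there are $O(X^2/\N\p^2+1)$ such pairs.

Only primes with $\N\p\ll X^2$ can occur. So the primes of norm greater than $z$ remove $O(X^2/z+X^2/\log X)$ pairs in total. For $z$ large a positive proportion of the pairs remains, and these are coprime.
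\end{proof}

\subsection{Proof of Theorem \ref{real}}

\paragraph{A rational curve of isometries.}
For a variable $r$ put
\[y=\frac{2t_0r}{1+r^2},\qquad t=T(y),\qquad t'=T(-y),\qquad \xi=\left(\frac{1-r}{1+r},\ \frac{t_0+\theta_1-y}{t_0+\theta_1+y}\right).\]
Since $(t_0-y)/(t_0+y)=(1-r)^2/(1+r)^2$, the formulas (\ref{conic}) give
\begin{equation}\label{square}
t'-\theta=\xi^2(t-\theta).
\end{equation}
So, by Lemma \ref{residue}, for all but finitely many $r\in k$ there is an isometry
\[\phi_r:K_t\to K_{t'},\qquad 1\mapsto1,\qquad g/R'\mapsto(\xi g)/R',\]
where the product $\xi g$ is taken in $J$. At $r=0$ we have $t=t'=-t_0$ and $\xi=1$, so $\phi_0$ is the identity.

The critical values of $r\mapsto y$ are $\pm t_0$, which are not poles of $T$. Hence $t$ and $t'$ are functions of degree $4$ with the same four simple poles. For $r=a/b$ we can write $t=P(a,b)/F(a,b)$ and $t'=P(-a,b)/F(a,b)$, where
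\[F(a,b)=\Delta(a^2+b^2)^2+4t_0^2a^2b^2\]
is separable and $P$ is a quartic form coprime to $F$.

\paragraph{Galois groups.}
The extensions $\overline k(t)\subset\overline k(y)\subset\overline k(r)$ are quadratic. They are unramified at the points $y=\infty$ and $r=\sqrt{-1}$, which lie over $t=t_0$. The inertia group of $R-t$ at $t_0$ is generated by a transposition. A subgroup of $S_n$ of index at most $2$ that contains a transposition is $S_n$. So $R-t$ has Galois group $S_n$ over $\overline k(y)$ and over $\overline k(r)$. The same holds for $R-t'$, by the symmetry $r\mapsto-r$.

Let $\rho,\rho'$ be the actions of the absolute Galois group $\Gamma$ of $\overline k(y)$ on the roots of $R-t$ and $R-t'$. At $y=-t_0$ the function $t-t_0$ has a simple zero, so $\rho$ is ramified there. On the other hand $t'$ takes there a finite value different from $t_0$. If this value is $\pm\sqrt\kappa$, it is taken with multiplicity $2$, and the inertia of $R$ over it has order at most $2$. So $\rho'$ is unramified at $y=-t_0$, and $\rho\not\cong\rho'$.

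Let $\Gamma_1\subset\Gamma$ be the subgroup of index $2$ that fixes $\overline k(r)$. Suppose that $\rho=\rho'$ on $\Gamma_1$ for some numbering of the roots. Since $\Gamma_1$ is normal, $\rho(\sigma)^{-1}\rho'(\sigma)$ would centralize $\rho(\Gamma_1)=S_n$ for every $\sigma\in\Gamma$, and then $\rho=\rho'$. Hence the two actions remain non-isomorphic over $\overline k(r)$, and so also over $k(r)$.

We apply Hilbert's theorem to $(R-t)(R-t')$. It gives a thin set $\Omega\subset k$ such that, for $r\notin\Omega$, the algebras $K_t$ and $K_{t'}$ are non-isomorphic $S_n$-extensions of $k$. We add to $\Omega$ the finitely many $r$ for which $\phi_r$ is not defined.

\paragraph{Integrality.}
Let $S$ be a finite set of primes as in Lemma \ref{sieve}. We take it so large that every $\p\notin S$ is good, $P$ is $\p$-integral, and the resultant of $P$ and $F$ is a $\p$-adic unit. Let $r=a/b$, with $(a,b)$ far enough along the sequence of Lemma \ref{sieve}. At the real places $t$ and $t'$ are close to $-t_0$, so $K_t$ and $K_{t'}$ are totally real. We claim that $\phi_r(\dd_{t,\p}^{-1})=\dd_{t',\p}^{-1}$ for every $\p$.

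For $\p\in S$, both lattices equal $\dd_{-t_0,\p}^{-1}$ by Lemma \ref{bad}, and $\phi_r$ is close to the identity. The claim follows because the stabilizer of a lattice is open.

For $\p\notin S$ we have $\p\nmid n$, so $\dd_{t,\p}^{-1}$ is the direct sum of $O_{k,\p}$ and its trace zero part. We must therefore show that $\xi M_{t,\p}=M_{t',\p}$.
\begin{itemize}
\item If $v_\p(F(a,b))=0$, then $t$ and $t'$ are $\p$-integral. By (\ref{square}),
\[\lfloor v_\PP(t'-\theta)/2\rfloor=v_\PP(\xi)+\lfloor v_\PP(t-\theta)/2\rfloor\quad\text{for all }\PP\mid\p,\]
and the first part of Lemma \ref{good} applies.
\item If $v_\p(F(a,b))=1$, then $P(\pm a,b)$ are units, so $v_\p(t)=v_\p(t')=-1$. By (\ref{square}), $\xi$ is a unit of $O_{J,\p}$, and the second part of Lemma \ref{good} applies.
\end{itemize}
This proves the claim. Taking duals, we get $\phi_r(O_{K_t})=O_{K_{t'}}$. All primes $\p\notin S$ dividing $F(a,b)$ ramify in $K_t$, so the discriminants are unbounded along the sequence. This proves the first statement of the theorem.

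\paragraph{Fields with the same shape.}
We saw that $R-T(y)$ has group $S_n$ over $\overline k(y)$. By Hilbert's theorem we can choose $y_*\in k$, close to $0$ at all real places, such that for $t_*=T(y_*)$ the algebra $K_{t_*}$ is a totally real $S_n$-extension. With $r=a/b$, we now put
\[y=(y_*+t_0)(1+r)^2-t_0,\qquad t=T(y),\]
\[F(a,b)=b^4\,\frac{y^2+\Delta}{y_*^2+\Delta},\qquad \eta=b^2\left(1+r,\ \frac{y+t_0+\theta_1}{y_*+t_0+\theta_1}\right).\]
The critical values of $r\mapsto y$ are $-t_0$ and $\infty$, which are not poles of $T$. So again $F$ is a separable quartic form and $t=P/F$, with $P$ a quartic form coprime to $F$. At $(a,b)=(0,1)$ we have $t=t_*$, $F=1$ and $\eta=1$. In particular $R-t$ has group $S_n$ over $k(r)$, and hence also for all $r\in k$ outside a thin set $\Omega$. By (\ref{conic}) and Lemma \ref{residue},
\begin{equation}\label{similar}
t-\theta=F^{-1}\eta^2(t_*-\theta),\qquad Q_t(F^{-1}\eta g)=F^{-1}Q_{t_*}(g).
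\end{equation}

Choose $S$ as before, and also so that $t_*-\theta$ is a unit outside $S$. Then $M_{t_*,\p}=O_{J,\p}$ for $\p\notin S$. Take $(a,b)$ far enough along the sequence of Lemma \ref{sieve}, so that $K_t$ is a totally real $S_n$-extension. We check that $M_t=F^{-1}\eta M_{t_*}$ at each prime.
\begin{itemize}
\item If $\p\in S$, this follows from Lemma \ref{bad}, since $F^{-1}\eta$ is close to $1$.
\item If $\p\notin S$ and $v_\p(F)=0$, then $M_{t,\p}=\eta O_{J,\p}$ by (\ref{similar}) and Lemma \ref{good}.
\item If $\p\notin S$ and $v_\p(F)=1$, then $v_\p(t)=-1$. So $\eta$ is a unit by (\ref{similar}), and $M_{t,\p}=\p^{-1}O_{J,\p}$ by Lemma \ref{good}.
\end{itemize}
By (\ref{similar}) the lattices $(M_t,Q_t)$ and $(M_{t_*},Q_{t_*})$ are similar, and hence so are their duals. Thus every $K_t$ in the sequence has the shape of $K_{t_*}$. As before their discriminants are unbounded, and the second statement follows.\qed

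\begin{remark}
The argument applies to any totally real field $k$ that carries a polynomial as in Lemma \ref{zolotarev}. By the proof of that lemma, such a polynomial yields an elliptic curve over $k$ with a rational point of order $n$. In view of \cite{Maz}, examples over $\Q$ for $n=11$ or $n\ge13$ will need a different construction.
\end{remark}

\end{document}
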